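\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\llbr}{[\negthinspace[}
\newcommand{\rrbr}{]\negthinspace]}
\newcommand{\llpa}{(\negthinspace(}
\newcommand{\rrpa}{)\negthinspace)}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\cW}{\mathscr{W}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\cY}{\mathscr{Y}}
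\newcommand{\cZ}{\mathscr{Z}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\red}{\mathrm{red}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\dlog}{\mathrm{dlog}\,}
\newcommand{\smax}{s_{\max}}

\begin{document}
\title[Periods and poles of motivic zeta functions]{Periods and poles of motivic zeta functions of $K$-trivial varieties, and degenerations with trivial monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective $\C\llpa t\rrpa$-variety with trivial canonical bundle. The monodromy conjecture predicts that every pole of its motivic zeta function gives a monodromy eigenvalue. For general $X$, this is known only for the largest pole $\smax$. We prove that all other poles are at most $\smax-\gamma$, where $\gamma$ is the order to which the periods of the volume form are constant. If $\smax$ is a simple pole, it follows that the conjecture holds down to and including the next monodromy exponent. In particular, when the monodromy is trivial, there is no pole strictly between $\smax-1$ and $\smax$, and this is sharp. The results hold in every dimension and for arbitrary singularities of the limit.
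\end{abstract}

\maketitle

\section{Introduction}
Igusa's monodromy conjecture predicts that the poles of the $p$-adic zeta function of a polynomial are governed by the topology of its complex singularities. Halle and Nicaise \cite{HN11,HN18} asked the same question for the motivic zeta function $Z_{X,\omega}(T)$ of a smooth proper $\C\llpa t\rrpa$-variety $X$ with a volume form $\omega$: if $s$ is a pole, is $\exp(2\pi is)$ a monodromy eigenvalue of $X$? They proved that the answer is positive for the largest pole $\smax$. The remaining poles have been treated for special classes of varieties, by explicit constructions of models \cite{HN11,HN18,Ja,Pa,LN}. The difficulty is that a normal crossings model produces many candidate poles, and there is no general method to show that they cancel. Lunardon and Nicaise \cite{LN} proved that the problem is birationally invariant, after a localization of the coefficient ring. They single out varieties with trivial monodromy as a test case: there, all poles should be integers.

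The main result of this paper is a general cancellation theorem, which bounds the non-maximal poles in terms of Hodge theory. Let $X$ be projective, and let $\gamma$ be the order of vanishing at $t=0$ of the Kodaira--Spencer class of $t\partial_t$, measured in the canonical extension of the Hodge bundles. We prove in Theorem \ref{thm:main} that \emph{every pole of $Z_{X,\omega}$ other than $\smax$ is at most $\smax-\gamma$}. No localization or completion of the usual coefficient ring $\mathcal{M}^{\hat\mu}_{\C}$ is needed. The statement has content when $\smax$ is a simple pole, which is automatic if the monodromy is finite. In that case $\gamma>0$, and $\exp(2\pi i(\smax-\gamma))$ is a monodromy eigenvalue whenever $\gamma$ is finite.

The proof is a non-archimedean variant of Moser's argument for volume forms \cite{Mo}. Hodge theory provides local lifts of $t\partial_t$ that agree up to an error of size $t^{\gamma}/\omega$. The local vanishing theorem for multiplier ideals converts them into an operator on the functions of a minimal model, with the same relative error. A normal form iteration in the style of Poincar\'e and Dulac then produces functions that are almost constant along the lifts. We use these functions to continue a formal trivialization of the family analytically, up to the scale where the error ceases to be small. The outcome is a geometric statement (Theorem \ref{thm:model}): locally on the minimal model, a resolution of the limit variety extends to a toroidal model of $X$, and everything outside this toroidal part has weight at least $-\smax+\gamma-\varepsilon$.

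As a first application, we prove the monodromy conjecture for all poles down to the second monodromy exponent, provided that $\smax$ is simple (Corollary \ref{cor:moncon}). In our second application, we show that monodromy of finite order $e$ forces a gap of length $1/e$ below $\smax$ (Corollary \ref{cor:finite}). For $e=1$, this settles the test case of \cite{LN} in the range $s\geq \smax-1$. The example of Cynk and van Straten \cite{CvS} shows that the gap is optimal. We do not prove the full conjecture: poles below $\smax-\gamma$ are not identified, and we obtain nothing when $\smax$ is a multiple pole.

The closest results in the local theory of hypersurface singularities are the bounds on the motivic oscillation index by Cluckers, Koll\'ar and Musta\c{t}\u{a} \cite{CKM}, which use the Jacobian ideal rather than periods. Other classes of non-maximal local poles were recently treated in \cite{BSZ} and \cite{Es}, by different methods.

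\subsection*{Notations}
We set $k=\C$, $R=k\llbr t\rrbr$ and $K=k\llpa t\rrpa$. Throughout, $X$ is a geometrically connected smooth projective $K$-scheme of dimension $d\geq 1$ with trivial canonical bundle, and $\omega$ is a volume form on $X$. We write $\mathcal{M}^{\hat\mu}_k$ for the Grothendieck ring of $k$-varieties with good $\hat\mu$-action, localized at the class $\LL$ of the affine line. Valuations are written additively.

\section{Poles and periods}
\subsection{The motivic zeta function}
By a \emph{model} we mean a normal separated flat $R$-scheme $\cU$ of finite type whose generic fiber is an open subscheme of $X$. Let $E$ be a component of $\cU_k$ of multiplicity $N$, and let $\nu$ be the order of $\omega$ along $E$ as a section of $\omega_{\cU/R}(\cU_{k,\red}-\cU_k)$. We call $\nu/N$ the \emph{weight} of $E$.

A \emph{resolution} of $\cU$ is a proper morphism $\cU'\to\cU$ that is an isomorphism on generic fibers, such that $\cU'$ is regular and $\cU'_k=\sum_{j\in I}N_jE_j$ has strict normal crossings. We set
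\begin{equation}\label{eq:snc}
Z_{\cU}(T)=\sum_{\emptyset\neq J\subset I}[\widetilde{E}_J^o](\LL-1)^{|J|-1}\prod_{j\in J}\frac{\LL^{-\nu_j}T^{N_j}}{1-\LL^{-\nu_j}T^{N_j}}\quad\in\mathcal{M}^{\hat\mu}_k\llbr T\rrbr,
\end{equation}
where the $\widetilde{E}^o_J$ are the usual cyclic covers of the strata \cite[\S2.2]{LN}. This is the generating series of the motivic integrals of $\omega$ over the tube of $\cU_k$, so it does not depend on the resolution; see \cite{Ha} and the proof of \cite[4.3.2]{LN}. It satisfies inclusion-exclusion for open covers of the special fiber. If $\cU$ is proper, it is the motivic zeta function $Z_{X,\omega}(T)$.

As in \cite[3.2.1]{LN}, a subset $P$ of $\Q$ is a \emph{set of candidate poles} of such a series if the series lies in
$$\mathcal{M}^{\hat\mu}_k\left[T,\frac{1}{1-\LL^aT^b}\right]_{(a,b)\in\Z\times\Z_{>0},\ a/b\in P}.$$
A \emph{pole} is a number that belongs to every set of candidate poles. We will use two known results.

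\begin{theorem}[{\cite[5.3.1 and 7.2.1]{BN}}]\label{thm:BN}
Let $\cU$ be a model that is log smooth over $R$ for the Zariski log structure induced by $\cU_k$. Then the negatives of the weights of the components of $\cU_k$ form a set of candidate poles of $Z_{\cU}(T)$.
\end{theorem}

\begin{theorem}[{\cite[3.2.3 and 3.3.3]{HN18}}]\label{thm:HN}
Let $-\smax$ be the minimal weight of a component of a resolution of a proper model. Then $\smax$ is the largest pole of $Z_{X,\omega}(T)$, and its order is one more than the dimension of the essential skeleton of $X$. The number $\exp(2\pi i\smax)$ is a monodromy eigenvalue on the degree $d$ cohomology of $X$. If the monodromy has finite order in degree $d$, then the pole $\smax$ is simple.
\end{theorem}

\subsection{The period exponent}\label{ss:gamma}
By \cite[Corollary 4]{KNX}, the variety $X$ has a projective minimal qdlt model $\cX^{\min}$. We choose a projective resolution of $\cX^{\min}$ and apply semistable reduction \cite{KKMS} to it. This gives an integer $N>0$ and a projective strictly semistable model $\cY$ of $X\otimes_KK'$ over $R'$, where
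$$\tau=t^{1/N},\qquad R'=k\llbr\tau\rrbr,\qquad K'=k\llpa\tau\rrpa.$$
The model $\cY$ is defined by a subdivision of the dual complex over $R$, so the Galois group $G$ of $K'/K$ acts on it. Let $\cX$ be the normalization of $\cX^{\min}\otimes_RR'$. Then $\cY$ dominates $\cX$, and $\cX/G=\cX^{\min}$. We denote by $F$ the function field of $\cY$.

We write $\Omega^p$ for the sheaf of relative logarithmic $p$-forms on $\cY$ over $R'$. The form $\omega'=\tau^{N\smax}\omega$ generates $H^0(\cY,\Omega^d)$ and is an eigenvector for $G$. The $R'$-modules $H^q(\cY,\Omega^p)$ are free. Modulo $\tau$, they are the graded pieces of the limit Hodge filtration, and $G$ acts on them through the semisimple part of the monodromy; see \cite{IKN}, \cite[\S2]{SV} and \cite[\S3.3]{HN18}. Let
$$\kappa\in H^1(\cY,\Omega^{d-1})$$
be the contraction of $\omega'$ with the logarithmic Kodaira--Spencer class of $\tau\partial_\tau$. Up to sign, it is the class of the Gauss--Manin derivative $\nabla_{\tau\partial_\tau}\omega'$ modulo $R'\omega'$.

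\begin{definition}
The \emph{period exponent} of $X$ is
$$\gamma=\frac1N\sup\{m\in\Z\,|\,\kappa\in\tau^mH^1(\cY,\Omega^{d-1})\}\ \in\Q_{\geq0}\cup\{\infty\}.$$
\end{definition}

The lattices $H^q(\cY,\Omega^p)$ are independent of the semistable model and commute with base change, so $\gamma$ only depends on $X$. It is the order to which the line spanned by $\omega$ is horizontal.

\begin{prop}\label{prop:eigen}
If $\gamma$ is finite, then $\exp(2\pi i(\smax-\gamma))$ is a monodromy eigenvalue on the degree $d$ cohomology of $X$.
\end{prop}
\begin{proof}
The Kodaira--Spencer class is $G$-invariant. Thus $\tau^{-N\gamma}\kappa$ is an eigenvector for $G$ with the same character as $\tau^{N(\smax-\gamma)}$, and it is non-zero modulo $\tau$. The choice of sign in the comparison with the monodromy does not matter, because the characteristic polynomial of the monodromy has rational coefficients.
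\end{proof}

\begin{theorem}\label{thm:main}
Every pole $s\neq\smax$ of $Z_{X,\omega}(T)$ satisfies $s\leq\smax-\gamma$. Moreover, $\gamma>0$ if and only if the pole $\smax$ is simple.
\end{theorem}

Suppose that $\gamma>0$. Then the nilpotent residue of $\nabla$ preserves, and therefore kills, the line spanned by $\omega'$ modulo $\tau$. If two components of $\cY_k$ of minimal weight met, then $\omega'$ would have a non-zero residue along a stratum of positive codimension, and this line would not lie in the weight $\leq d$ part of the limit mixed Hodge structure. But the kernel of the residue of $\nabla$ lies in that part. So the essential skeleton has dimension zero, and $\smax$ is simple. When $\gamma=0$, the inequality is trivial. Thus it suffices to prove the theorem when $\smax$ is simple, and \emph{we assume this throughout Sections \ref{sec:hor} and \ref{sec:model}.}

The essential skeleton is connected and equals the dual complex of $\cX^{\min}_k$ \cite[Theorem 24]{KNX}. Its formation commutes with base change \cite[\S3.1]{HN18}. So it is a point, both over $K$ and over $K'$. It follows that $\cY_k$ has a unique component $C_0$ along which $\omega'$ does not vanish, and that $\cX_k$ is integral and birational to $C_0$. Since $\omega'$ vanishes along the other components, it restricts to a non-zero \emph{regular} $d$-form $\omega_0$ on the smooth projective variety $C_0$.

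\section{Horizontal coordinates}\label{sec:hor}
\subsection{An approximate connection}
\begin{lemma}\label{lem:theta}
We have $\gamma>0$. For every positive integer $m\leq N\gamma$, there exist a finite cover of $\cY$ by $G$-stable affine opens $U_\lambda$, and $G$-equivariant derivations $\theta_\lambda$ of $F$ extending $\tau\partial_\tau$ on $K'$, such that:
\begin{enumerate}
\item $\theta_\lambda(h)\,\omega'\in\tau\,\Omega^d(U_\lambda)$ for all $h\in\cO(U_\lambda)$;
\item the contraction of $\omega'$ with $\theta_\lambda-\theta_\mu$ lies in $\tau^m\Omega^{d-1}(U_\lambda\cap U_\mu)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Cover $\cY$ by affine opens that are \'etale over $R'[x_0,\ldots,x_d]/(x_0\cdots x_r-\tau)$, where $x_0$ defines $C_0$ whenever the open meets $C_0$. On each of them, extend $\tau\partial_\tau$ by $x_0\mapsto x_0$ and $x_j\mapsto0$ for $j>0$. The resulting derivation of the structure sheaf is divisible by an equation of $C_0$. The product of such an equation with $\omega'$ lies in $\tau\Omega^d$, so (1) holds.

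The difference of two of these derivations is an equation of $C_0$ times an $R'$-linear derivation of $\cO_{\cY}$, and every $R'$-linear derivation is logarithmic. Thus the contractions of $\omega'$ with the differences form a cocycle $\tau\xi$, where $\xi$ takes values in $\Omega^{d-1}$. This cocycle represents $\pm\kappa$, so $\gamma>0$.

Since $H^1(\cY,\Omega^{d-1})$ is torsion free, $\xi$ is the sum of a cocycle with values in $\tau^{m-1}\Omega^{d-1}$ and the coboundary of a cochain $\beta$ with values in $\Omega^{d-1}$. Correcting our derivations by $h\mapsto\tau\,(dh\wedge\beta)/\omega'$, we achieve (2) and preserve (1).

The derivations that differ from these by $h\mapsto(dh\wedge\alpha)/\omega'$, with $\alpha$ in $\tau^m\Omega^{d-1}$, form a torsor under a coherent sheaf. This torsor has a section over each member of a $G$-stable affine cover. It remains to average these sections over $G$.
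\end{proof}

We fix $m$ and the $\theta_\lambda$. We also fix an affine open $\cU$ of $\cX^{\min}$ that meets the special fiber, and we denote its inverse image in $\cX$ by $V=\Spec A$. We set $A_0=A/\tau A$ and $V_0=\Spec A_0$.

Let $v$ be a real valuation on $F$ that extends the $\tau$-adic valuation. We call $\lambda$ \emph{admissible} for $v$ if $v\geq0$ on $\cO(U_\lambda)$. We call $v$ \emph{logarithmic} if $F/K'$ has a transcendence basis $z_1,\ldots,z_d$ such that $v(z_j\partial h/\partial z_j)\geq v(h)$ for all $j$ and all $h\in F$. For every $d$-form $\alpha$, we then set
$$v(\alpha)=v(\alpha/(\dlog z_1\wedge\cdots\wedge\dlog z_d)).$$
We have $v(\dlog h_1\wedge\cdots\wedge\dlog h_d)\geq0$ for all $h_j\in F^\times$. Hence $v(\alpha)$ does not depend on the basis, and it is non-negative if $\alpha$ is a regular logarithmic form at the center of $v$ on some birational model. We write $\wt(v)=v(\omega')$.

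\begin{lemma}\label{lem:D}
There exists a map of sets $D\colon A\to\tau A$ such that
$$v(\theta_\lambda h-Dh)\geq v(h)+m-\wt(v)$$
for all $h\in A$, all logarithmic valuations $v$ that are non-negative on $A$, and all admissible $\lambda$.
\end{lemma}
\begin{proof}
Set $D0=0$, and let $h\neq0$. Let $\rho\colon\cY'\to\cY\times_{\cX}V$ be a projective birational morphism such that $\cY'$ is regular and $B=\mathrm{div}(\tau^mh)$ has strict normal crossings. Let $\mathcal{N}=\omega_{\cY'/R'}(B_{\red}-\cY'_k)$ be the sheaf of relative $d$-forms with logarithmic poles along $B$. By Lemma \ref{lem:theta}(2) and the equality $dh=h\,\dlog h$, the forms $(\theta_\lambda h-\theta_\mu h)\omega'$ are a cocycle with values in $\tau^mh\,\mathcal{N}$.

This sheaf is isomorphic to $\omega_{\cY'/R'}(B_{\red})$. The divisor $B_{\red}$ is $\Q$-linearly equivalent to $B_{\red}-\varepsilon B$, whose coefficients lie in $(0,1)$ for small rational $\varepsilon>0$. Since $\cY'\to V$ is birational and $V$ is affine, relative Kawamata--Viehweg vanishing for excellent $\Q$-schemes \cite{Mu} gives $H^1(\cY',\tau^mh\,\mathcal{N})=0$. So there is an element $Dh$ of $F$ such that $(\theta_\lambda h-Dh)\omega'$ is a section of $\tau^mh\,\mathcal{N}$ over $\rho^{-1}(U_\lambda)$, for every $\lambda$. This implies the inequality.

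On the generic fiber, $\theta_\lambda(h)\omega'$ and the sections of $h\mathcal{N}$ are regular forms. Hence $Dh$ is regular on $V\otimes_{R'}K'$. By Lemma \ref{lem:theta}(1), it is divisible by $\tau$ at the generic point of $V_0$. As $A$ is normal, $Dh\in\tau A$.
\end{proof}

\subsection{Charts}\label{ss:charts}
Choose a non-zero $G$-invariant $z\in A_0$ such that the open set $\{z\neq0\}$ of $V_0$ is smooth, $\omega_0$ has no zeros on it, and the image of $G$ in $\mathrm{Aut}(V_0)$ acts freely on it. We construct a resolution of $V_0$ in three steps. First take a projective log resolution of $(V_0/G,\{z=0\})$ by blowing up centers over $\{z=0\}$. Then normalize it in the function field of $V_0$; by Abhyankar's lemma, this gives a Kummer cover. Finally, resolve this cover by a projective subdivision of the cone complex of the base.

We obtain a projective $G$-equivariant resolution $Y\to V_0$. It is an isomorphism outside the strict normal crossings divisor $E=\{z=0\}=\bigcup E_i$, and it has the following properties.
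\begin{itemize}
\item Each $E_i$ is equal to or disjoint from each of its $G$-translates. The stabilizer of a point of $Y$ acts trivially on the stratum of $(Y,E)$ through that point.
\item There is a $G$-invariant effective divisor $H$ with support $E$ such that $\cO_Y(-H)$ is very ample over $V_0$ and $H^0(Y,\cO_Y(-H))\subset A_0$.
\end{itemize}
The last inclusion is achieved by adding a large multiple of $\mathrm{div}(z)$ to $H$. Since $\omega_0$ is regular on $C_0$, it is regular on $Y$. We set
$$a_i=1+\ord_{E_i}(\omega_0)\geq1.$$

A \emph{chart} is an affine open $W$ of $Y$ together with elements $f_0,\ldots,f_d$ of $A_0$ satisfying the following conditions. The function $f_0$ is invertible on $W^o=W\setminus E$. The functions $y_j=f_j/f_0$ are \'etale coordinates on $W$. After renumbering, the components of $E$ that meet $W$ are $E_1,\ldots,E_r$, they are defined by $y_1,\ldots,y_r$, and $y_{r+1},\ldots,y_d$ are invertible. Charts cover $Y$: finitely many elements of $\cO_{Y,p}$ can always be written as ratios of sections of some $\cO_Y(-nH)$, with a common denominator that generates this sheaf at $p$.

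A \emph{lifted chart} is a chart with a choice of lifts $\tilde f_j\in A$ of the $f_j$. The scheme $V$ is smooth over $R'$ along $W^o$, with \'etale coordinates $\tilde y_j=\tilde f_j/\tilde f_0$. So there is a unique morphism of $R'$-algebras
$$\Phi\colon A\to\cO(W^o)\llbr\tau\rrbr$$
that reduces to the inclusion of $A_0$ modulo $\tau$ and sends $\tilde y_j$ to $y_j$. It is injective and extends to $F$. We extend $\tau\partial_\tau$ to $F$ by letting it kill the $\tilde y_j$. Then $\Phi$ commutes with $\tau\partial_\tau$ and transforms $\partial/\partial\tilde y_j$ into $\partial/\partial y_j$.

For $1\leq i\leq r$, let $L_i$ be the completion of $k(Y)$ along $E_i$. For real $b\geq0$, we define a function $v_i^b$ on $L_i\llbr\tau\rrbr$ by
$$v_i^b\Bigl(\sum_{n\geq0}c_n\tau^n\Bigr)=\inf_n\Bigl\{n+\frac{b}{a_i}\ord_{E_i}(c_n)\Bigr\}.$$
Let $\cB_i^b$ be the ring of series for which this infimum is not $-\infty$. Let $\cA_i^b$ be the closed subring of series for which the expression in braces tends to $\infty$. Thus $\cA_i^b$ is the ring of analytic functions on a closed disk over $L_i$, whose radius grows with $b$, and $v_i^b$ is its Gauss valuation. For a non-zero element $c$ of $\cA_i^b$, the function $s\mapsto v_i^s(c)$ is continuous on $[0,b]$. The derivations $\tau\partial_\tau$ and $y_j\partial/\partial y_j$ preserve $\cA_i^b$ and do not decrease $v_i^b$.

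Suppose that $\Phi(A)\subset\cA_i^b$. Then $v_i^b$ induces a logarithmic valuation on $F$, and we omit $\Phi$ from the notation when we evaluate it. Moreover,
\begin{equation}\label{eq:wt}
\wt(v_i^b)\leq b.
\end{equation}
Indeed, $\omega'$ is a sum of forms $h_0\,dh_1\wedge\cdots\wedge dh_d$ with $h_j\in A[1/\tau]$. So the power series $\Phi(\omega'/\bigwedge_j\dlog\tilde y_j)$ lies in $\cA_i^b$, and its constant term has order $a_i$ along $E_i$.

\begin{definition}
Let $0<b<m$. A lifted chart is \emph{$b$-horizontal} if, for $1\leq i\leq r$:
\begin{enumerate}
\item[(H1)] $\Phi(A)\subset\cA_i^b$, and $v_i^b\geq0$ on $A$;
\item[(H2)] $v_i^b(\theta_\lambda\tilde y_j/\tilde y_j)>0$ for all $j$, where $\lambda$ is admissible for $v_i^b$.
\end{enumerate}
\end{definition}

By Lemma \ref{lem:D} and \eqref{eq:wt}, condition (H2) does not depend on the admissible index. From now on, $\theta$ denotes $\theta_\lambda$ for an index that is admissible for the valuation at hand.

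\subsection{Flat lifts}
Consider a $b$-horizontal lifted chart and one of its valuations $v=v_i^b$. Let $\eta>0$ be a lower bound for the numbers in (H2). Since $\theta=\tau\partial_\tau+\sum_j\theta(\tilde y_j)\partial/\partial\tilde y_j$, we have
\begin{equation}\label{eq:eta}
v(\theta h-\tau\partial_\tau h)\geq v(h)+\eta\qquad\text{for all }h\in F.
\end{equation}

\begin{lemma}\label{lem:basic}
Let $h\in A$ be a lift of a non-zero element $f$ of $A_0$. Then $v(h)\geq\min\{v(f),v(\theta h)\}$. If $v(\theta h)\geq v(f)+\delta$ for some $\delta>0$, then
$$v(h)=v(f)\qquad\text{and}\qquad v(\Phi h-f)\geq v(f)+\min\{\delta,\eta\}.$$
\end{lemma}
\begin{proof}
The constant term of $\Phi h$ is $f$. So $v(\Phi h-f)=v(\tau\partial_\tau h)$, and $v(h)$ is the minimum of this number and $v(f)$. If $v(h)<v(f)$, then \eqref{eq:eta} yields $v(\theta h)=v(h)$. All the assertions follow from this and \eqref{eq:eta}.
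\end{proof}

For $0<\delta\leq m-b$, we say that a lift $h$ of $f\neq0$ is \emph{$\delta$-flat at $b$} if
$$v_i^b(\theta h)\geq v_i^b(f)+\delta\qquad\text{for }1\leq i\leq r.$$
By Lemmas \ref{lem:D} and \ref{lem:basic}, this does not depend on the admissible indices. The point of the next result is that the flatness obtained does not depend on $\eta$.

\begin{prop}\label{prop:flat}
Given finitely many $b$-horizontal lifted charts, every non-zero $f\in A_0$ has a lift that is $(m-b)$-flat at $b$ for all of them.
\end{prop}
\begin{proof}
In this proof, $v$ runs through the finitely many valuations $v_i^b$ of the given charts. Choose $\eta\leq m-b$ such that \eqref{eq:eta} holds for all $v$. By Lemma \ref{lem:D}, we have $v(Dh-\tau\partial_\tau h)\geq v(h)+\eta$ for all $h\in A$. By induction on $l$,
\begin{equation}\label{eq:iter}
v(D^lh-(\tau\partial_\tau)^lh)\geq v(h)+\eta.
\end{equation}

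We first show that every non-zero $g\in\tau A$ has an approximate primitive, that is, an element $g'\in\tau A$ with $v(\theta g'-g)\geq v(g)+\eta$ for all $v$. Choose $J$ such that, for every $v$, the terms of degree $>J$ in $\Phi g$ have valuation at least $v(g)+\eta$. Choose $Q(x)=\sum q_lx^l$ in $\Q[x]$ with $nQ(n)=1$ for $n=1,\ldots,J$, and set $g'=\sum q_lD^lg$. The series $\Phi g$ has no constant term, so $\tau\partial_\tau Q(\tau\partial_\tau)\Phi g$ and $\Phi g$ agree in degrees $\leq J$. Now \eqref{eq:iter} and \eqref{eq:eta} give the required inequality.

Let $h$ be any lift of $f$. Apply this construction to $g=Dh$, taking $g'=0$ if $g=0$. Then $h_+=h-g'$ is again a lift of $f$, and
$$\theta h_+=(\theta h-Dh)+(g-\theta g').$$
The first term has valuation at least $v(h)+m-b$. In particular, $v(g)\geq\min\{v(\theta h),v(h)+m-b\}$. Together with Lemma \ref{lem:basic}, this yields
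$$v(\theta h_+)\geq\min\{v(f)+m-b,\ v(\theta h)+\eta\}.$$
After finitely many repetitions, we reach an $(m-b)$-flat lift.
\end{proof}

\begin{lemma}\label{lem:conseq}
Consider a $b$-horizontal lifted chart.
\begin{enumerate}
\item Let $h\in A$ have reduction $\bar h\in A_0$. Then $v_i^b(\Phi h-\bar h)>0$, and $v_i^s(h)\leq v_i^b(h)$ for $0\leq s\leq b$.
\item Suppose that the lifted chart is also $s$-horizontal for some $s\leq b$, and let $0<2\delta\leq m-b$. Let $h$ be a lift of $f$ that is $2\delta$-flat at $s$. If $v_i^b(f)\leq v_i^s(f)+\delta$ for all $i$, then $h$ is $\delta$-flat at $b$.
\item If we replace the $\tilde f_j$ by lifts that are $\delta$-flat at $b$, for some $\delta>0$, then the new lifted chart is $b$-horizontal and induces the same valuations $v_i^b$ on $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
We drop the index $i$.

(1) By Proposition \ref{prop:flat}, for every $J$ we can write
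\begin{equation}\label{eq:expand}
h=\sum_{n<J}\tau^nh_n+\tau^Jh'
\end{equation}
with $h'\in A$, where each $h_n$ is zero or a flat lift of its reduction $\bar h_n$, and does not depend on $J$. The case $J=1$ gives the first assertion. If $h_n\neq0$, then $v^b(\Phi h_n-\bar h_n)>v^b(\bar h_n)$. The same inequality holds for $v^0$, and therefore for $v^s$. So for $h\neq0$ and large $J$, we have $v^s(h)=\min_{n<J}\{n+v^s(\bar h_n)\}$. This is non-decreasing in $s$, because $\bar h_n$ is regular on $Y$.

(2) By Lemma \ref{lem:D}, we have $v^s(Dh)\geq v^s(f)+2\delta$. By (1), it follows that $v^b(Dh)\geq v^b(f)+\delta$. Applying Lemma \ref{lem:D} again, we find
$$v^b(\theta h)\geq\min\{v^b(f),v^b(h)\}+\delta.$$
We conclude by the first assertion of Lemma \ref{lem:basic}.

(3) The new coordinates $\tilde y'_j$ satisfy $\Phi(\tilde y'_j)=y_j(1+e_j)$, where $e_j\in\cA^b$ has no constant term and $v^b(e_j)>0$. If $\Phi'$ is the new expansion, then $\Phi=\Psi\circ\Phi'$, where $\Psi$ is the automorphism of $L_i\llbr\tau\rrbr$ given by Taylor's formula
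$$\Psi(c)=\sum_{l\in\Z_{\geq0}^d}e_1^{l_1}\cdots e_d^{l_d}\binom{y_1\partial/\partial y_1}{l_1}\cdots\binom{y_d\partial/\partial y_d}{l_d}c.$$
It preserves $\cA^b$, and $v^b(\Psi c-c)\geq v^b(c)+\min_jv^b(e_j)$. So it restricts to an isometric automorphism of $\cA^b$. This proves (H1) and the equality of the valuations. Condition (H2) follows from the flatness of the new lifts.
\end{proof}

\subsection{Analytic continuation}
\begin{lemma}\label{lem:open}
Every lifted chart is $s$-horizontal for all small $s>0$. If it is $b$-horizontal, then it is $s$-horizontal for all $s>b$ sufficiently close to $b$.
\end{lemma}
\begin{proof}
We treat the first assertion as the case $b=0$ of the second, and we drop the index $i$. Let $x$ run through a finite set of generators of the $R'$-algebra $A$. We claim that $\Phi x$ lies in $\cA^s$ for some $s>b$.

For $b=0$, this is the implicit function theorem over $L_i$, because the $\tilde y_j$ are \'etale coordinates at the generic point of $V_0$. For $b>0$, we use the theorem of Bosch, Dwork and Robba \cite{BDR}: a power series that converges on a closed disk, and is algebraic over the ring of series that converge on a larger disk, itself converges on a larger disk. One can extend scalars so that the radius lies in the value group. The theorem applies because $\Phi x$ is algebraic over $R'[y_1,\ldots,y_d]$, and this ring is contained in $\cA^s$ for all $s$.

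We have $v^b(\Phi x-\bar x)>0$; for $b>0$, this is Lemma \ref{lem:conseq}(1). By continuity, the same holds for $s$ close to $b$, and this gives (H1). Continuity also shows that an index that is not admissible for $v^b$ is not admissible for $v^s$. Hence (H2) at $b$ implies (H2) at $s$. For $b=0$, the inequality in (H2) follows from Lemma \ref{lem:theta}(1).
\end{proof}

\begin{lemma}\label{lem:closed}
Consider a lifted chart, an index $i$ and real numbers $b,\delta>0$, and write $v=v_i^b$. Assume that $v\geq0$ on $\Phi(A)$. Let $S$ be the set of $h\in A$ such that $\bar h\neq0$ and $v(\Phi h-\bar h)\geq v(\bar h)+\delta$. If $S$ contains $\tilde f_0$ and a lift of every non-zero element of $A_0$, then $\Phi(A)\subset\cA_i^b$.
\end{lemma}
\begin{proof}
The set $S$ is multiplicative, and $\Phi(S)$ consists of units of the complete ring $\cB_i^b$. Let $\cC$ be the closure of $\Phi(S^{-1}A)$ in $\cB_i^b$. We will show that $\cC=\cA_i^b$.

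We first prove that $\cA_i^b\subset\cC$. If $P$ is a non-zero polynomial of degree $n$ over $k$, then $P(\tilde y)\tilde f_0^n$ lies in $S$. So $\cC$ contains $k(y_1,\ldots,y_d)$, and hence its closure $L$ in $L_i$. The extension $L_i/L$ is finite and unramified. It is generated by an element $w\in k(Y)$ with $v(w)=0$ whose minimal polynomial $M$ has separable reduction. Writing $w$ as a ratio of elements of $A_0$, we find $\tilde w\in\cC$ with $v(\tilde w-w)\geq\delta$. The polynomials $M$ and $M'$ generate the unit ideal over the valuation ring of $L$, so $M'(\tilde w)$ is a unit of $\{c\in\cC\,|\,v(c)\geq0\}$. Newton's method now produces a root $w'$ of $M$ in $\cC$ with $v(w'-w)>0$. Such a root is unique in $\cB_i^b$, so $w\in\cC$. Thus $\cC$ contains the closure of $L_i[\tau]$, which is $\cA_i^b$.

Next, for every $c\in\cC$ there is an element $a\in\cA_i^b$ with $v(c-a)\geq v(c)+\delta$. For $c=\Phi h$, use an expansion \eqref{eq:expand} with $h_n\in S\cup\{0\}$ and $J$ large, and take $a=\sum_{n<J}\tau^n\bar h_n$. The assertion extends to $\Phi(S^{-1}A)$ by the definition of $S$, and to $\cC$ by density. Since $c-a$ lies in $\cC$ again, we can repeat this. Hence $c$ lies in the closed subring $\cA_i^b$.
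\end{proof}

\begin{theorem}\label{thm:horizontal}
For $0<b<m$, every chart has a $b$-horizontal lifting.
\end{theorem}
\begin{proof}
Set $\delta=(m-b)/2$, and choose $\varepsilon>0$ such that $v_i^\varepsilon(f_j)\leq\delta$ for all $i$ and $j$. By the first assertion of Lemma \ref{lem:open}, it suffices to prove the following: if the chart has a $b_0$-horizontal lifting with $0<b_0<b$, then it has a $b_1$-horizontal lifting, where $b_1=\min\{b_0+\varepsilon,b\}$.

By Proposition \ref{prop:flat} and Lemma \ref{lem:conseq}(3), we may assume that the $\tilde f_j$ are $2\delta$-flat at $b_0$. Let $I$ be the set of $s\in[b_0,b_1]$ for which this lifting is $s$-horizontal. By Lemma \ref{lem:conseq}(2), the $\tilde f_j$ are $\delta$-flat at every $s\in I$. Therefore
\begin{equation}\label{eq:margin}
v_i^s(\theta\tilde y_j/\tilde y_j)\geq\delta\qquad\text{for all }s\in I.
\end{equation}
Let $s^*=\sup I$. By Lemma \ref{lem:open}, it is enough to show that $s^*\in I$.

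Let $f\in A_0$ be non-zero. Choose $s_0\in I$ such that $v_i^{s^*}(f)\leq v_i^{s_0}(f)+\delta$ for all $i$, and a lift $h$ of $f$ that is $2\delta$-flat at $s_0$. By Lemma \ref{lem:conseq}(2), Lemma \ref{lem:basic} and \eqref{eq:margin},
$$v_i^s(\Phi h-f)\geq v_i^s(f)+\delta$$
for all $s\geq s_0$ in $I$. Passing to the limit in each coefficient, we obtain the same inequality at $s^*$. This argument also applies to $h=\tilde f_0$, and it shows in the same way that $v_i^{s^*}\geq0$ on $\Phi(A)$. So (H1) holds at $s^*$, by Lemma \ref{lem:closed}.

Finally, some index $\lambda$ is admissible for $v_i^s$ along a sequence of $s\in I$ that converges to $s^*$. By continuity, $\lambda$ is admissible for $v_i^{s^*}$, and \eqref{eq:margin} holds at $s^*$. This proves (H2).
\end{proof}

\section{Cancellation of poles}\label{sec:model}
\subsection{A model that is toroidal along the essential component}
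\begin{theorem}\label{thm:model}
Let $\beta$ be a rational number with $0<\beta<\gamma$, and let $\cU$ be an affine open of $\cX^{\min}$ that meets the special fiber. There exists a projective morphism of models $\cZ\to\cU$, which is an isomorphism on generic fibers, such that the strict transform $Z_0$ of $\cU_{k,\red}$ has the following properties.
\begin{enumerate}
\item In a neighbourhood of $Z_0$, the model $\cZ$ is log smooth over $R$ for the Zariski log structure induced by $\cZ_k$. Every other component of $\cZ_k$ that meets $Z_0$ has weight $-\smax+\beta$.
\item On every projective resolution of $\cZ$, the components of weight less than $-\smax+\beta$ map into $Z_0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Set $b=N\beta$ and choose an integer $m$ with $b<m\leq N\gamma$. We use the notations of Section \ref{sec:hor}. By Theorem \ref{thm:horizontal}, we can cover $Y$ by finitely many $b$-horizontal lifted charts. The $\theta_\lambda$ are equivariant, so we can take this family to be stable under $G$. In this proof, ``flat'' means $(m-b)$-flat at $b$ for all these charts, and we write $v_i=v_i^b$.

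\medskip\noindent\emph{Step 1: the constant model.} Set $\Delta=\sum a_iE_i$ and
$$\cW=\mathrm{Spec}_Y\bigoplus_{n\geq0}\cO_Y(\lfloor n\Delta/b\rfloor)\,\tau^n.$$
Over a chart, $\cW$ is \'etale over the toric variety whose monomials are the $\tau^ny^l$ with $n\geq0$ and $n+bl_i/a_i\geq0$ for $1\leq i\leq r$. The zero locus of $\tau$ is the whole toric boundary. Its components are the zero section $Y$ and the divisors with valuations $v_1,\ldots,v_r$.

Let $p$ be a closed point of $Y$, and choose one of our charts around $p$. Let $\widehat{\cO}_p$ be the completed local ring of $\cW$ at $p$, and let $\mathfrak n$ be the radical of $\tau\widehat{\cO}_p$. By (H1), the expansion $\Phi$ defines a morphism $A\to\widehat{\cO}_p$. Its kernel is a prime ideal that is contained in $\tau A$ and does not contain $\tau$, so the morphism is injective. By Lemma \ref{lem:conseq}(1), we have $\Phi h\equiv\bar h$ modulo $\mathfrak n$ for all $h\in A$.

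\medskip\noindent\emph{Step 2: a blow-up of $V$.} Choose a positive integer $q$ such that $\Delta'=q\Delta/b$ is integral. Replacing $H$ by a multiple, we may assume that $\cO_Y(-H-\Delta')$ is globally generated. By Proposition \ref{prop:flat}, there are finite $G$-stable sets $\Sigma$ and $\Sigma'$ of flat lifts whose reductions generate the ideals $H^0(Y,\cO_Y(-H))$ and $H^0(Y,\cO_Y(-H-\Delta'))$ of $A_0$, respectively. For a large integer $e$, we consider the ideals
$$\mathfrak c=(\Sigma,\tau^e),\qquad\mathfrak c'=(\Sigma',\tau^q\Sigma,\tau^e)$$
of $A$. Let $V'$ be the normalized blow-up of $V$ along $\mathfrak c\mathfrak c'$. It carries an action of $G$ and has the same generic fiber as $V$. Both ideals become invertible on $Y$, which gives an equivariant morphism $\iota\colon Y\to V'$. Since $\cO_Y(-H)$ is very ample, $\iota$ is a closed immersion. Its image is the strict transform of $V_0$.

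We claim that $\Phi$ induces an isomorphism
\begin{equation}\label{eq:iso}
\widehat{\cO}_{V',\iota(p)}\to\widehat{\cO}_p.
\end{equation}
Choose $g\in\Sigma$ and $g'\in\Sigma'$ whose reductions generate $\cO_Y(-H)$ and $\cO_Y(-H-\Delta')$ at $p$. For $h\in\Sigma$ and $p\in E_i$, Lemma \ref{lem:basic} gives $v_i(\Phi h-\bar h)>v_i(\bar h)\geq v_i(\bar g)$. Hence $\Phi h-\bar h\in\bar g\,\mathfrak n$. Likewise, $\Phi h-\bar h\in\bar g'\mathfrak n$ for $h\in\Sigma'$. The function $u=\tau^q\bar g/\bar g'$ is regular on $\cW$ at $p$, and so are $\tau^e/\bar g$ and $\tau^e/\bar g'$. It follows that $\mathfrak c$ and $\mathfrak c'$ become invertible in $\widehat{\cO}_p$, with generators $g$ and $g'$. Since $\widehat{\cO}_p$ is normal, we obtain the local morphism \eqref{eq:iso}.

Modulo $\mathfrak n$, the ratios $h/g$ for $h\in\Sigma$ map to $\bar h/\bar g$, and $\tau^qg/g'$ maps to $u$. So the ideal generated by $\mathfrak n$ and the image of the maximal ideal contains $u$ and the maximal ideal of $\cO_{Y,p}$. Near $p$, the scheme $\cW$ is finite over $\mathrm{Spec}_Y\cO_Y[u]$. Moreover, $\mathfrak n$ is nilpotent modulo $\tau$. Thus \eqref{eq:iso} is finite. Both rings are normal domains of dimension $d+1$, so \eqref{eq:iso} is injective, and an element of $F$ whose image lies in $\widehat{\cO}_p$ already lies in $\widehat{\cO}_{V',\iota(p)}$. We apply this to the elements $\tau^n\tilde y^l$ that correspond to the monomials of Step 1. Their images generate $\widehat{\cO}_p$ topologically, which proves the claim.

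\medskip\noindent\emph{Step 3: weights.} By \eqref{eq:iso}, the monomials $\tau^n\tilde y^l$ define a morphism from a neighbourhood of $\iota(p)$ to a toric $R'$-scheme that is \'etale at $\iota(p)$. So $V'$ is log smooth over $R'$ there, and $\bigwedge_j\dlog\tilde y_j$ generates its relative log canonical sheaf. The form $\omega'$ has no zeros or poles on the generic fiber. Hence $\omega'/\bigwedge_j\dlog\tilde y_j$ is a unit times a monomial. Restricting to $Y$, we see that we can take this monomial to be $\prod_i\tilde y_i^{a_i}$. Therefore $\wt(v_i)=b$ whenever $p\in E_i$.

\medskip\noindent\emph{Step 4: the quotient.} Set $\cZ=V'/G$, so that $Z_0$ is the image of $Y$. The components of $V'_k$ through $\iota(p)$ are $Y$ and the centers of the $v_i$ with $p\in E_i$. No two of them are conjugate under $G$. Indeed, suppose that $\sigma v_i=v_j$. Evaluating both sides on flat lifts shows that $\ord_{\sigma E_i}$ and $\ord_{E_j}$ are proportional on $A_0$. Then $\sigma E_i=E_j$, and this forces $i=j$ by the construction of $Y$.

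So the stabilizer of $\iota(p)$ preserves each of these components. It also acts trivially on the stratum through $\iota(p)$, which is a stratum of $(Y,E)$. The action is thus very tame, and $\cZ$ is log regular along $Z_0$ by \cite[3.2]{Il}. Distinct branches of $\cZ_k$ at a point of $Z_0$ lie on distinct components, so the log structure is Zariski near $Z_0$. In residue characteristic zero, this means that $\cZ$ is log smooth over $R$ near $Z_0$ \cite[3.6.1]{BN}. By Step 3, the other components that meet $Z_0$ have weight $-\smax+b/N$. This proves (1).

\medskip\noindent\emph{Step 5: the complement.} Let $\cZ^o$ be a log smooth open neighbourhood of $Z_0$ in which every component of the special fiber meets $Z_0$. Let $\cZ'\to\cZ$ be a projective resolution, with $\cZ'_k=\sum N_jF_j$ and weights $\nu_j/N_j$. Let $w$ be the largest of these weights that is less than $-\smax+\beta$, and set
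$$\Gamma=\sum_j(1+wN_j-\nu_j)F_j.$$
Then $K_{\cZ'/R}+\Gamma$ is $\Q$-linearly trivial. The components with coefficient at least $1$ are those of weight at most $w$. They include the only component that is not exceptional over $\cU$. By the Koll\'ar--Shokurov connectedness theorem \cite[5.48]{KM}, their union has connected fibers over $\cU$. The proof of that theorem only uses relative Kawamata--Viehweg vanishing, so it applies over $R$ by \cite{Mu}. Thus the image $C$ of this union in $\cZ$ is closed and has connected fibers over $\cU$.

On $\cZ^o\setminus Z_0$, the divisor of $\omega$ in the log canonical sheaf is $(-\smax+\beta)\cZ_k$. Logarithmic forms pull back to logarithmic forms. So every $F_j$ whose image meets $\cZ^o\setminus Z_0$ has weight at least $-\smax+\beta$. Hence $C\cap\cZ^o=Z_0$, and $Z_0$ is open and closed in $C$. Since $Z_0$ surjects onto $\cU_k$, we conclude that $C=Z_0$. This proves (2).
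\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem \ref{thm:main}]
We have reduced to the case where $\smax$ is simple, and then $\gamma>0$ by Lemma \ref{lem:theta}. Let $\beta$ be a rational number with $0<\beta<\gamma$, and set
$$P_\beta=\{\smax\}\cup\{s\in\Q\,|\,s\leq\smax-\beta\}.$$
Let $\cU$, $\cZ$ and $\cZ^o$ be as in Theorem \ref{thm:model} and its proof. Then
$$Z_{\cU}(T)=Z_{\cZ}(T)=Z_{\cZ^o}(T)+Z_{\cZ\setminus Z_0}(T)-Z_{\cZ^o\setminus Z_0}(T).$$
By Theorem \ref{thm:BN}, the first and third terms have $\{\smax,\smax-\beta\}$ as a set of candidate poles. By Theorem \ref{thm:model}(2) and formula \eqref{eq:snc}, the set $P_\beta$ is a set of candidate poles of the second term. So it is a set of candidate poles of $Z_{\cU}(T)$.

We now apply inclusion-exclusion to a finite cover of $\cX^{\min}_k$ by affine opens of $\cX^{\min}$. Their intersections are again affine, so $P_\beta$ is a set of candidate poles of $Z_{X,\omega}(T)$. Every pole thus lies in $P_\beta$ for all $\beta<\gamma$, and the theorem follows.
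\end{proof}

\section{Applications to the monodromy conjecture}
\subsection{The second monodromy exponent}
We call $s\in\Q$ a \emph{monodromy exponent} of $X$ if $\exp(2\pi is)$ is a monodromy eigenvalue on the degree $d$ cohomology of $X$. By Theorem \ref{thm:HN}, the number $\smax$ is a monodromy exponent. Let $s_1$ be the largest monodromy exponent that is smaller than $\smax$.

\begin{cor}\label{cor:moncon}
Assume that the pole $\smax$ is simple. Then $Z_{X,\omega}(T)$ has no pole $s$ with $s_1<s<\smax$. Thus $\exp(2\pi is)$ is a monodromy eigenvalue of $X$ for every pole $s\geq s_1$.
\end{cor}
\begin{proof}
We apply Theorem \ref{thm:main}. If $\gamma=\infty$, then $\smax$ is the only pole. Otherwise, $\gamma>0$ and Proposition \ref{prop:eigen} imply that $\smax-\gamma\leq s_1$.
\end{proof}

The construction also restricts the geometry of arbitrary models of $X$.

\begin{cor}\label{cor:ruled}
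Assume that the pole $\smax$ is simple. Then every component of a model of $X$ whose weight lies strictly between $-\smax$ and $-\smax+\gamma$ is birationally ruled.
\end{cor}
\begin{proof}
Choose $\cU$ containing the center of the component, and take $\beta$ close to $\gamma$, or sufficiently large if $\gamma=\infty$. By Theorem \ref{thm:model}(2), the center of the component on $\cZ$ is a proper subvariety of $Z_0$. Consider a toroidal resolution of $\cZ^o$. If the component appears on it, then it is a toroidal exceptional divisor, and hence ruled. Otherwise it is exceptional over a regular scheme, and it is ruled by Abhyankar's theorem \cite{Ab}.
\end{proof}

\subsection{Finite and trivial monodromy}
\begin{cor}\label{cor:finite}
Assume that the monodromy has finite order $e$ on the degree $d$ cohomology of $X$. Then every pole $s\neq\smax$ of $Z_{X,\omega}(T)$ satisfies $s\leq\smax-1/e$. In particular, if the monodromy is trivial in degree $d$, then every pole $s\geq\smax-1$ is an integer.
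\end{cor}
\begin{proof}
By Theorem \ref{thm:HN}, the pole $\smax$ is simple. Both $\smax$ and $s_1$ lie in $(1/e)\Z$, so the result follows from Corollary \ref{cor:moncon}.
\end{proof}

\begin{example}
The bounds are attained. Let $W$ be the degenerating projective Calabi--Yau threefold of Cynk and van Straten \cite{CvS}, whose monodromy has order $2$. Let $X$ be its quadratic base change, which has trivial monodromy. By \cite[4.2.2]{LN} and its proof, for a suitable volume form, $\{0,-1/2\}$ is a set of candidate poles for $W$, and the poles for $X$ are $0$ and $-1$. It follows from \cite[3.2.3]{LN} that $-1/2$ is a pole for $W$. So equality holds in Corollary \ref{cor:finite} for both varieties. Equality also holds in Theorem \ref{thm:main}: together with Proposition \ref{prop:eigen}, it forces the period exponents to be $1/2$ and $1$.
\end{example}

\begin{remark}
The number $\smax-\gamma$ need not be a pole, as one sees from a non-isotrivial family with good reduction. Our argument cannot go beyond this number, because the error $m-\wt(v)$ in Lemma \ref{lem:D} is no longer positive there. In particular, we do not decide whether a projective variety with trivial monodromy can have a non-integral pole smaller than $\smax-1$.
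\end{remark}

\end{document}
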